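# Conductance statistics in insulating wires at weak magnetic field: a universal law for the fluctuations

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine the statistics of the weak-field magnetoconductance $X(H)=\ln[g(H)/g(0)]$ of a long coherent hop in a disordered wire. The wire is an Anderson model of arbitrary fixed cross section, Fermi energy and disorder strength. All paths are kept and no random matrix hypothesis is made. We prove that the joint law of $X$ at any number of weak fields depends on the wire through a single positive number, the density of zeros of the tunnelling amplitude. The law is an explicit Poisson sum at fields of order the inverse length, and an explicit self-similar Gaussian process at larger fields.

The fluctuations are thus fixed by the mean magnetoconductance, with no adjustable parameter. The variance of $X$ over samples is $4\ln 2$ times its mean. The variance over a field sweep is $\frac23(1-\ln2)$ times its mean.

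## INTRODUCTION

In an insulator at low temperature, an electron stays coherent during a hop, so the conductance of the hop depends on the magnetic flux. Ladieu, Mailly and Sanquer [1] measured this dependence in a GaAs:Si wire whose resistance is controlled by one hop. Deep in the insulating regime they found a mean magnetoconductance $\langle\ln[g(H)/g(0)]\rangle\simeq1$. They also found non-ergodic fluctuations: the variance of $\ln g$ was $0.22$ over a field sweep and $1.10$ over a gate voltage sweep. They stressed that the field fluctuations and the mean magnetoconductance are connected, but had no formula relating them.

Two approaches have been used for this problem.

The first keeps only Forward Directed Paths (FDP). Nguyen, Spivak and Shklovskii [2] argued that rare hops with an almost vanishing amplitude make the mean magnetoconductance linear in $|H|$. Models with a single Gaussian amplitude per hop develop this idea [3]. Simulations [4] and scaling arguments [5] indicate that the mean does not saturate for long hops. The closest work on the fluctuations is that of Medina, Roman and Rangel [6], who studied the field correlations of directed paths by simulations and replicas.

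The second is Random Matrix Theory (RMT), which includes returning loops. It predicts that breaking time reversal symmetry increases the localization length [7], and it is associated with ergodic fluctuations at larger fields [8]. The crossover of the localization length has been studied by supersymmetry and numerically [9].

To our knowledge, neither approach has given the joint law of the conductance at several fields for a microscopic wire. The aim of this work is to derive that law at weak field, without choosing between the two approximations. One consequence is

$$\operatorname{var}\ln\frac{g(H)}{g(0)}\simeq4\ln2\,\Big\langle\ln\frac{g(H)}{g(0)}\Big\rangle .\tag{1}$$

The role of small amplitudes is the idea of [2]. What we add is that they form a Poisson gas along the wire, that their density is finite and nonzero, and that they determine the whole weak-field statistics.

The paper has two parts. In the first we describe the wire, state the result, and show that the magnetoconductances of successive segments nearly add. In the second we obtain the density of zeros and the law of the fluctuations, and then return to the experiment.

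## I - THE WIRE AND ITS TUNNELLING AMPLITUDE

### I-1 Model and result

The wire has $L$ slices. Its cross section is a connected graph with $W\ge2$ vertices, called rows, and adjacency matrix $\mathcal A$. Row $a$ has transverse coordinate $y_a$, with $\sum_a y_a=0$, and $Y=\operatorname{diag}(y_a)$. We assume that rows 1 and 2 are neighbours and that $y_1\ne y_2$. This covers rectangular strips and bars.

With $\hbar=e=1$, the Hamiltonian is

$$(\mathcal H\psi)_j=e^{-iHY}\psi_{j+1}+e^{iHY}\psi_{j-1}+(\mathcal A+V_j)\psi_j,\qquad\psi_0=\psi_{L+1}=0 .\tag{2}$$

The diagonal matrix $V_j$ contains the potentials $V_s$ of the sites $s=(j,a)$. They are independent, with a density $p$ that is strictly positive, Lipschitz, and decays faster than any power. A Gaussian of any width is allowed.

Fix any real energy $E$ and let $G=(E-\mathcal H)^{-1}$. The conductance of a hop is proportional to the squared tunnelling amplitude between its ends. We therefore put

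$$g(H)=\big|G\big((1,1),(L,1)\big)\big|^2,\qquad X(H)=\ln\frac{g(H)}{g(0)} .\tag{3}$$

Brackets denote the disorder average.

**Theorem.** *There are finite positive constants $\nu,\alpha,H_0,r$, depending only on the cross section, $E$ and $p$, with the following properties. Put $\lambda=\nu LH$.*

*(a) Uniformly in $L\ge r$, $0<H\le H_0$ and $h,h'\in[0,1]$,*

$$\langle X(hH)\rangle=2\pi\lambda h+O\big((1+\lambda)H^\alpha\big),\tag{4}$$

$$\operatorname{cov}\big(X(hH),X(h'H)\big)=\lambda\,\mathcal C(h,h')+O\big((1+\lambda)H^\alpha\big),\tag{5}$$

*where*

$$\mathcal C(h,h')=4\pi\big[(h+h')\ln(h+h')-h\ln h-h'\ln h'\big].\tag{6}$$

*(b) If $H\to0$ and $\lambda\to\lambda_0\in(0,\infty)$, then*

$$X(hH)\ \longrightarrow\ \sum_i\ln\Big(1+\frac{h^2}{x_i^2}\Big),\tag{7}$$

*where the $x_i$ form a Poisson process of density $\lambda_0$ on the real line.*

*(c) If $H\to0$ and $\lambda\to\infty$, at any relative rate, then $\big(X(hH)-\langle X(hH)\rangle\big)/\sqrt\lambda$ converges to the centred Gaussian process with covariance $\mathcal C$.*

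*Convergence in (b) and (c) is in law, jointly for any finite set of values of $h$.*

In the proof, $\theta$ is an arbitrary number in $[\frac12,1)$. The positive constants $c,C,\alpha$ may change from line to line. They may depend on $\theta$ and on the order of a moment, but never on a length or on $H$. We take $H$ small enough for the finitely many values of $\theta$ that are used.

### I-2 Transfer matrices

Let

$$T_j=\begin{pmatrix}E-\mathcal A-V_j&-1\\1&0\end{pmatrix},\qquad\hat Y=Y\oplus Y.\tag{8}$$

The matrix $e^{iH\hat Y}T_j$ advances the state $(\psi_j,e^{iHY}\psi_{j-1})$ by one slice. Let $Q_S(H)$ be the ordered product of these matrices over a segment $S$, and let $Q_{11}$ be its upper left $W\times W$ block.

For $S=[1,L]$, solving the recursion from $\psi_0=0$ gives $Q_{11}^{-1}=G_{1L}e^{-iHY}$. Successive Schur complements give $\det Q_{11}=\det(E-\mathcal H)$. Hence $g=|f/d|^2$, where $d=\det Q_{11}$ and $f$ is the $(1,1)$ cofactor of $Q_{11}$.

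Both $f$ and $d$ have the form $F_S=e^\top P_S\,e$. Here $P_S=\Lambda^kQ_S$ is an exterior power, with $k=W-1$ for $f$ and $k=W$ for $d$, and $e$ is a wedge of $k$ coordinate vectors. Below, a *$k$-vector* always means a wedge of $k$ vectors of $\mathbb C^{2W}$. Since $\partial T_j/\partial V_s$ has rank one, the entries of $P_S$ are affine in each potential.

Write $F'$ for the derivative with respect to $iH$ at $H=0$, and define

$$\Delta_S=\ln\Big|\frac{F_S(H)}{F_S(0)}\Big|^2,\qquad\Xi_S=\frac{F_S'}{F_S(0)} .\tag{9}$$

Then $X=\Delta^f_{[1,L]}-\Delta^d_{[1,L]}$, and $\Xi_S$ is real. Reversing $H$ transposes $\mathcal H$, so $d$ is even in $H$ and $\Xi^d=0$.

We use two published facts about products of independent, identically distributed real symplectic matrices. Suppose that their support generates a Zariski dense subgroup and that their norm has finite mean. Then the Lyapunov exponents are distinct [10]. Moreover, the logarithms of the singular values $\sigma_1\ge\dots\ge\sigma_{2W}$ obey exponential large deviation bounds and central limit theorems with positive variances [11].

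Zariski density holds here. Put $\mathsf U(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix}$. The products $T(V)T(V')^{-1}$ and $T(V)^{-1}T(V')$ give $\mathsf U(B)$ and its transpose for every diagonal $B$. These generate $SL_2(\mathbb R)^W$, so by (8) the group also contains $\mathsf U(\mathcal A)$. Conjugating by diagonal matrices and taking linear spans, the closure contains the root subgroup attached to each edge. The cross section is connected, so all of $Sp(2W,\mathbb R)$ is generated. Thus, for $1\le k<2W$ and a segment of length $\ell$ at zero field,

$$\Pr\big[\sigma_{k+1}/\sigma_k>e^{-c\ell}\big]\le Ce^{-c\ell}.\tag{10}$$

We also need an identity at zero field. For two solutions $\psi,\chi$ of the recursion, put $u_j=(\psi_{j+1},\psi_j)$ and $\tilde u_j=(\chi_j,-\chi_{j+1})$. The Wronskian $\tilde u_j^\top u_j$ is constant, so $\tilde u_j$ is propagated as a covector. For $s$ in slice $j$, with $\partial_s=\partial/\partial V_s$,

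$$\tilde u_j^\top(\partial_sT_j)\,u_{j-1}=-\psi(s)\chi(s).\tag{11}$$

### I-3 Small amplitudes are rare

We use fractional moments, in the manner of Aizenman and Molchanov [12].

**Affine polynomials.** Let $\Phi$ be a complex polynomial, affine in each of $m$ potentials. Let $[\Phi]$ be the largest modulus of its coefficients. Then

$$\Big\langle|\Phi|^{-\theta}\prod_s(1+|V_s|)^\theta\Big\rangle\le C^m[\Phi]^{-\theta}.\tag{12}$$

For one variable this follows from

$$\frac{\max(|a|,|b|)}{|aV+b|}\le1+\frac{1+|V|}{|V+b/a|}\qquad(a\ne0)$$

and the assumptions on $p$. In general, average over one variable at a time, keeping each time whichever of $a,b$ contains the largest coefficient.

**Two solutions overlap.** Put $r=2W(16W+4)+1$ and consider $r$ consecutive slices at zero field. We claim that, outside an event of probability at most $C\epsilon$, *all* pairs of complex solutions with unit incoming states satisfy

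$$\max_s|\psi(s)\chi(s)|\ge\epsilon,\tag{13}$$

where $s$ runs over these slices.

First fix a nonzero incoming state and regard $\psi$ as a polynomial in the potentials. One of $\psi_1,\psi_2$ is nonzero. Suppose $\psi_j(a)\not\equiv0$. Then $V_{j,a}$ appears in $\psi_{j+1}(a)$, and in $\psi_{j+2}(b)$ for each neighbour $b$ of $a$, with coefficient $\pm\psi_j(a)$. So after a stretch of $2W$ slices, every component of the outgoing state is a nonzero polynomial. By compactness, its largest coefficient is at least $c$ for a unit incoming state.

Call a stretch *poor* if some outgoing component is smaller than $\epsilon^{1/2}$ times the incoming norm. By (12) with $\theta=\frac12$, a stretch is poor with conditional probability at most $C\epsilon^{1/4}$. So all $16W+4$ stretches are poor with probability at most $C\epsilon^{4W+1}$.

The unit sphere of $\mathbb C^{2W}$ has an $\epsilon$-net of at most $C\epsilon^{-4W}$ points. Outside an event of probability $C\epsilon$, each net point therefore has a stretch that is not poor. We may also require that all partial products and their inverses have norm at most $\epsilon^{-0.1}$.

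Compare an arbitrary unit state with the nearest net point. At the end of some stretch, all components of $\psi$ then exceed $\epsilon^{0.6}-\epsilon^{0.9}$. At the same place, some component of $\chi$ exceeds $c\epsilon^{0.1}$. This proves (13) for small $\epsilon$, which suffices.

**No amplitude vanishes identically.** For $r\le|S|<2r$, any $k$, unit $k$-vectors $v,w$ and small $H$,

$$\max_{|V_s|\le1}\big|w^\top P_S(H)v\big|\ge c .\tag{14}$$

By compactness and continuity, it is enough to show that the polynomial is nonzero at $H=0$. It equals $\det(\mathsf W^\top Q_S\mathsf V)$, where the columns of $\mathsf V,\mathsf W$ are the factors of $v,w$.

Suppose it vanishes identically. Choose potentials at which the matrix $\mathsf W^\top Q_S\mathsf V$ has its maximal rank and (13) holds for some $\epsilon>0$. Both conditions hold almost everywhere. At a point of maximal rank, each derivative $\partial_s$ of the matrix maps its kernel into its image. By (11), a right and a left null vector then give nonzero solutions with $\psi(s)\chi(s)=0$ for all $s$. This contradicts (13).

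**The basic bound.** Put $m_j=\prod_a(1+|V_{j,a}|)$. The exterior powers of $T_j$ and their derivatives in the potentials have norm at most $Cm_j$.

For a set of slices $I\subset S$, let $N_I$ be the product of the $m_j$ for $j\in I$ and of the norms $\|P_{S'}(H)\|$ over the segments $S'$ that make up $S\setminus I$. For $|S|\ge r$ and unit $k$-vectors $v,w$,

$$\Big\langle\big(N_I/|w^\top P_S(H)v|\big)^\theta\Big\rangle\le C^{|I|+1}.\tag{15}$$

To prove this, divide $S$ into cells with lengths in $[r,2r)$. Mark the first cell, the last cell, and those meeting $I$. Freeze the potentials in the other cells, and let $\mathcal N$ be the product of the norms of $P$ over the runs of unmarked cells. Then
$$N_I\le C^{|I|+1}\mathcal N\prod_{j\ \rm marked}m_j .$$

The leading singular vectors of an exterior power are $k$-vectors. Using (14), we can therefore choose the potentials of the marked cells in $[-1,1]$, from left to right, so that the propagated vector always has normalized overlap at least $c$ with the leading singular vector of the next run, and finally with $w$. Hence the amplitude, as a polynomial in the marked potentials, has a coefficient of size at least $c^{|I|+1}\mathcal N$. Now (12) gives (15).

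The case $I=\emptyset$ yields

$$\Pr\big[\,|w^\top P_Sv|<\epsilon\|P_S\|\,\big]\le C\epsilon^\theta .\tag{16}$$

### I-4 Short segments

Let $S$ have length $n$ with $r\le n\le H^{-1/4}$. On $k$-vectors, each factor $e^{iH\hat Y}$ acts as $1+O(H)$. Expand $P_S(H)$ according to the set $I$ of slices at which the $O(H)$ term is taken. The term indexed by $I$ has norm at most $(CH)^{|I|}N_I$, with $N_I$ evaluated at zero field.

Using (15) and $(\sum a_i)^\theta\le\sum a_i^\theta$, we obtain

$$\Big\langle\Big(\frac{\|P_S(H)-P_S(0)\|}{|F_S(0)|}\Big)^\theta\Big\rangle\le CnH^\theta,\qquad\langle|\Xi_S|^\theta\rangle\le Cn .\tag{17}$$

The bound on $\Xi_S$ holds for every $n\ge r$. The first bound also holds with $0$ and $H$ exchanged, by expanding around $H$. Since $\ln^q(1+x)\le Cx^\theta$ for $q\ge1$, it follows that

$$\langle|\Delta_S|^q\rangle+\langle\ln^q(1+H^2\Xi_S^2)\rangle\le CnH^\theta .\tag{18}$$

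Going one order further,
$$F_S(H)/F_S(0)=1+iH\Xi_S+\mathcal R,\qquad\langle|\mathcal R|^\theta\rangle\le Cn^2H^{2\theta}.$$

Because $\Xi_S$ is real, $|1+iH\Xi_S|\ge1$. So when $|\mathcal R|\le\frac12$, $\Delta_S$ differs from $\ln(1+H^2\Xi_S^2)$ by at most $C|\mathcal R|$. On the complementary event we use (18) and Hölder's inequality. With $\theta=\frac78$ this gives

$$\big\langle|\Delta_S-\ln(1+H^2\Xi_S^2)|^q\big\rangle\le Cn^2H^{3/2},\qquad q=1,2 .\tag{19}$$

### I-5 Joining two segments

A segment forgets the direction of the vector that enters it. Let $k=W-1$ or $W$, let $u,u'$ be given $k$-vectors, and let $S$ have length $\ell$ with $r\le\ell\le H^{-1/4}$. Then

$$\Pr\big[\sin\angle(P_Su,P_Su')>e^{-c\ell}\big]\le C(e^{-c\ell}+\ell H^\theta).\tag{20}$$

At $H=0$ there is no upper restriction on $\ell$. The same bound holds for $P_S^\top$.

Indeed, for unit $u,u'$ the sine is at most
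$$\frac{\sigma_{k+1}}{\sigma_k}\,\frac{\|P_S\|^2}{|P_Su|\,|P_Su'|},\qquad\text{where}\qquad\frac{\sigma_{k+1}}{\sigma_k}=\frac{\|\Lambda^{k+1}Q_S\|\,\|\Lambda^{k-1}Q_S\|}{\|\Lambda^kQ_S\|^2}.$$
By (17), the field changes these three norms by at most a factor 2, outside an event of probability $C\ell H^\theta$. So (10) controls the first factor, and (16) controls the second.

Now let $S_1,S_2$ be adjacent segments of *arbitrary* lengths at least $r$. Put $J=\Delta_{S_1\cup S_2}-\Delta_{S_1}-\Delta_{S_2}$. We show that

$$\langle|J|^q\rangle\le CH^\theta,\qquad q=1,2 .\tag{21}$$

The argument is akin to the avalanche principle [13]. Let $\hat v$ and $\hat w$ be the unit vectors along $P_{S_1}e$ and $P_{S_2}^\top e$. Then $J$ is the change, between the fields $0$ and $H$, of

$$2\ln\frac{|\hat w^\top\hat v|}{|\hat w^\top e|\,|e^\top\hat v|}.$$

By (16), each of the three overlaps is below $\epsilon$ with probability at most $C\epsilon^\theta$. So all moments of $J$ are bounded.

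Take $\ell=\lceil\ln^2H\rceil$. Let $J_\ell$ be the same quantity after each segment has been shortened, if necessary, to the $\ell$ slices nearest the junction. Outside an event of probability $C\ell H^\theta$, the overlaps exceed $H^2$ and, by (20), the shortening moves each direction by less than $H^{10}$. There $|J-J_\ell|\le CH^8$.

Also $\langle|J_\ell|^q\rangle\le C\ell H^\theta$ by (18). Hölder's inequality on the exceptional event gives (21) with any smaller exponent. Since $\theta<1$ was arbitrary, (21) follows.

## II - CONDUCTANCE FLUCTUATIONS IN A WEAK FIELD

### II-1 The density of interference zeros

From now on $\Xi$ refers to $f$, on a segment of length $n\ge2r$, and $f$ without argument means $f(0)$. To first order, $f$ vanishes at $iH=-1/\Xi$, which is an imaginary field in the sense of Hatano and Nelson [14]. The tail of $\Xi$ therefore measures a density of zeros.

#### II-1A The tail of $\Xi$

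We prove that there is a finite $\rho_n\ge0$ such that, for all $t>0$,

$$\Big|\Pr[\,|\Xi|>t\,]-\frac{2\rho_n}{t}\Big|\le Cn^Ct^{-1-\alpha}.\tag{22}$$

This is a Kac–Rice estimate. The difficulty is that the field is not one of the random variables.

Fix a small $\delta>0$ and suppose first that $n\le t^\delta$. Write $a\lesssim b$ for $a\le C_\delta t^{C\delta}b$, where the $C$ in the exponent does not depend on $\delta$. We use Part I with $\theta=1-\delta$. Put

$$\zeta_s=\frac{\partial_sf}{f},\qquad Z^2=\sum_s\zeta_s^2,\qquad K=t^{0.01},\qquad\omega_s=\frac{\zeta_s^2}{Z^2+\Xi^2/K^2}.$$

**First step: a sample that is sensitive to the field is sensitive to some potential.** Let $\mathsf E$ be the matrix whose columns are the factors of $e$. Put $\mathsf V=Q_{[1,j]}\mathsf E$ and $\mathsf W=Q_{[j+1,n]}^\top\mathsf E$, so that $f=\det(\mathsf W^\top\mathsf V)$.

The projector $\Pi_j=\mathsf V(\mathsf W^\top\mathsf V)^{-1}\mathsf W^\top$ satisfies $\Pi_j=T_j\Pi_{j-1}T_j^{-1}$. Differentiating the determinant gives

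$$\Xi=\sum_j\operatorname{tr}(\hat Y\Pi_j),\qquad\zeta_s=\operatorname{tr}\big[(\partial_sT_j)T_j^{-1}\Pi_j\big]\quad(s\text{ in slice }j).\tag{23}$$

Let $\Omega_j=|\hat w^\top\hat v|$ be the overlap of section I-5 for a cut after slice $j$. Orthonormalizing the columns of $\mathsf V$ and $\mathsf W$ shows that the nonzero singular values of $\Pi_j$ are at least 1 and have product $1/\Omega_j$.

Discard the events that some $|V_s|$ exceeds $t^\delta$, or that $\Omega_j<t^{-1.1}$ for some $j\in[r,n-r]$. By (16), their probability is $\lesssim t^{-1.1}$.

If $|\Xi|>t$, then (23) gives an index with $\|\Pi_j\|\gtrsim|\Xi|$. Moving it by at most $r$ slices, we may take $j\in[r,n-r]$. For this $j$ we have $\Omega_j\lesssim1/t$, and the second singular value of $\Pi_j$ is $\lesssim t^{0.1}$.

Keep the leading rank one part of $\Pi_j$ and use (11). On the next $r$ slices,

$$\big|\zeta_s+\|\Pi_j\|\,\psi(s)\chi(s)\big|\lesssim t^{0.1},$$

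where $\psi,\chi$ are solutions with unit incoming states. If (13) holds on these slices with $\epsilon=K^{-1/3}$, then $Z\gtrsim K^{-1/3}|\Xi|$. In that case $0\le1-\sum_s\omega_s\lesssim K^{-4/3}$.

The failure of (13) depends only on slices to the right of $j$. Conditionally on those slices, (16) bounds the probability of $\Omega_j\lesssim1/t$ by $\lesssim1/t$. So the two events occur together with probability $\lesssim K^{-1/3}/t$.

We sum over $j$ and use $\Pr[|\Xi|>t]\lesssim1/t$, which follows from (17). For $t\le\tau\le2t$ this gives

$$0\le\Pr[\,|\Xi|>\tau\,]-\sum_s\big\langle\omega_s\,\mathbf 1_{|\Xi|>\tau}\big\rangle\lesssim t^{-1}K^{-1/3}.\tag{24}$$

**Second step: integration over one potential.** Fix a site $s$ on which $f$ depends, and freeze the other potentials. Write $f=b\eta$ with $\eta=V_s-V^*$, where $V^*$ is the root of $f$. Then

$$\zeta_s=\frac1\eta,\qquad\Xi=\frac A\eta+B,\qquad\zeta_{s'}=\frac{A_{s'}}\eta+B_{s'}\quad(s'\ne s),$$

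with coefficients that do not depend on $V_s$. Consequently

$$\omega_s(\eta)=\Big[1+\sum_{s'\ne s}(A_{s'}+\eta B_{s'})^2+(A+\eta B)^2/K^2\Big]^{-1}.$$

Put $B^*=|B|+\sum_{s'}|B_{s'}|$. We split $\langle\omega_s\mathbf 1_{|\Xi|>\tau}\rangle$ into four parts.

1. *$|\eta|>t^{-0.9}$.* Here $\omega_s\le K^2/(t\eta)^2$, so the contribution is $O(t^{-1.08})$.

2. *$|\eta|\le t^{-0.9}$ and $B^*>t^{0.2}$.* We have $B/\eta=\partial_sf'/f$ and $B_{s'}/\eta=\partial_s\partial_{s'}f/f$. The moduli of these ratios sum to more than $t^{1.1}$. Each second derivative is bounded by a sum of at most $n$ terms $CN_I$ with $|I|\le2$. By (15), the contribution is $\lesssim t^{-1.1}$.

3. *$|\eta|\le t^{-0.9}$, $B^*\le t^{0.2}$ and $|A|>t^{0.05}$.* Here $\omega_s\le CK^2/A^2$, and $|\Xi|>\tau$ forces $|\eta|\le2|A|/t$. The contribution is $O(t^{-1.03})$.

4. *$|\eta|\le t^{-0.9}$, $B^*\le t^{0.2}$ and $|A|\le t^{0.05}$.* The set $\{|\Xi|>\tau\}$ lies between the two intervals $|\eta|<|A|/(\tau\pm t^{0.2})$, both contained in $|\eta|\le t^{-0.9}$. On it, $\omega_s(\eta)=\omega_s(0)+O(t^{-0.7})$ and $p(V_s)=p(V^*)+O(t^{-0.9})$. The integral over $V_s$ is therefore $2|A|\,p(V^*)\,\omega_s(0)/\tau+O(t^{-1.65})$.

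Now sum over $s$, use (24), and choose $\delta$ small. We find that $\tau\Pr[|\Xi|>\tau]$ differs by $O(t^{-\alpha})$ from a number that does not depend on $\tau\in[t,2t]$.

Summing over dyadic intervals shows that $t\Pr[|\Xi|>t]$ has a finite limit $2\rho_n$, approached at rate $t^{-\alpha}$ for $t\ge n^{1/\delta}$. In particular $\rho_n\le Cn^{1/\delta}$. This makes (22) trivial for smaller $t$, so (22) is proved.

We may assume $\alpha\le\frac12$. Let $\varphi$ be a smooth function with $\varphi(0)=0$ and $|\varphi'(u)|\le C\min(u,u^{-1/2})$. Integrating (22) against $\varphi'$ gives

$$\langle\varphi(H|\Xi|)\rangle=\rho_nH\int_{-\infty}^\infty\varphi(1/|x|)\,dx+O(n^CH^{1+\alpha}).\tag{25}$$

#### II-1B The density is extensive and nonzero

Take $\varphi(u)=\ln(1+u^2)$ in (25) and use (19). For $n\le H^{-1/4}$ we get $\langle\Delta^f_S\rangle=2\pi\rho_nH+O(n^CH^{1+\alpha})$. Then (21) gives

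$$|\rho_{2n}-2\rho_n|\le C(H^{\theta-1}+n^CH^\alpha).$$

Choose $H$ to be a large negative power of $n$, and then $\theta$ close to 1. The right side is then $O(n^{1/2})$. Summing over doublings, there is a finite $\nu\ge0$ such that

$$\rho_n=\nu n+O(n^{1/2})\tag{26}$$

when $n$ is a power of two.

It remains to show that $\nu>0$. We first show that a zero can be produced at any given place.

Consider the slices $j+1,\dots,j+4$, with at least $r$ slices on either side. Let $f_-$ and $f_+$ be the amplitudes of the segments to their left and right. Let $v=P_{[1,j]}e$ and $w=P_{[j+5,n]}^\top e$. By (16), with probability at least $\frac12$,

$$|f_-f_+|\ge c|v||w|.$$

Freeze such an exterior, and normalize $f$ by dividing it by $|v||w|$.

Let $s=(j+2,2)$ and $s'=(j+3,2)$. Let $D$ consist of all sites of the four slices except $s$, $s'$ and those of row 1. Taking the coefficient of $\prod_{s''\in D}V_{s''}$ in a minor deletes the sites of $D$. What remains between the two exterior segments is a single chain with one plaquette attached.

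Recall that a cofactor of $E-\mathcal H$ is a sum over self-avoiding paths. Each path is weighted by its hopping amplitudes and by the determinant on the unvisited sites. A path crosses the plaquette either directly or through $s$ and $s'$. Up to a factor $\pm e^{iH\cdot\rm const}$, the coefficient is therefore

$$f_-(H)f_+(H)\Big[(E-V_s)(E-V_{s'})-1+e^{\pm iH(y_2-y_1)}\Big].\tag{27}$$

In the notation of the second step, $b=\partial_sf$ and
$$b^2A=f'\partial_sf-f\,\partial_sf'.$$
When $f$ is multiplied by a function of $H$ that does not involve $V_s$, this combination is multiplied by the square of its value at $H=0$. Hence the coefficient of $\prod_DV^2$ in $b^2A$ is

$$\pm(f_-f_+)^2(y_2-y_1)(E-V_{s'}).$$

Similarly, the coefficient of $\prod_DV$ in $b$ is $\pm f_-f_+(E-V_{s'})$.

After normalization, $b$ and $b^2A$ are thus polynomials of bounded degree in the other potentials of the four slices, each with a coefficient of size at least $c$. By compactness, the probability that such a polynomial has modulus below $\epsilon$ tends to zero with $\epsilon$, uniformly. So, with probability bounded below, these potentials are bounded and

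$$c\le|b|\le C,\qquad|V^*|\le C,\qquad|A|\ge c.$$

On one side of $V^*$, the terms $A/\eta$ and $B$ do not have opposite signs. On that side, $|\eta|<c/t$ implies both $|\Xi|>t$ and $\Omega_{j+4}\le C/t$. Since $p$ is positive, the event

$$\mathcal E_j=\{|\Xi|>t,\ \Omega_{j+4}\le C/t\}$$

has probability at least $c/t$, for all $t\ge1$.

We next show that distant places give different zeros. Take $\ell=\lfloor n^{1/4}\rfloor$, and let $t$ be a large fixed power of $n$. Choose at least $cn^{3/4}$ values of $j$, at distances at least $3\ell$ from each other and from the ends.

By (20) at zero field, each overlap $\Omega_{j+4}$ can be replaced by one computed from $\ell$ slices on either side. The error and the exceptional probability are both $O(e^{-c\ell})$. These local overlaps are independent. So (16) gives $\Pr[\mathcal E_j\cap\mathcal E_{j'}]\le Ct^{-3/2}$ for $j\ne j'$.

Inclusion–exclusion now yields

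$$t\Pr[\,|\Xi|>t\,]\ge cn^{3/4}-Cn^2t^{-1/2}.$$

By (22), $\rho_n\ge cn^{3/4}$ for large $n$. This is compatible with (26) only if $\nu>0$.

### II-2 The law of the fluctuations

Let $n$ be a power of two of order $H^{-\kappa}$. Here $0<\kappa<\frac14$ is so small that the factor $n^C$ in (25) is $O(H^{-\alpha/2})$.

Cut the wire into $M=\lfloor L/n\rfloor$ blocks, all of length $n$ except the last, whose length lies in $[n,2n)$. If $L<n$, take the wire as a single block. We claim that, uniformly in $h\in[0,1]$,

$$X(hH)=\sum_{1\le i<M}\ln(1+h^2H^2\Xi_i^2)+R(h),\qquad\langle|R|\rangle+\operatorname{var}R\le C(1+LH)H^\alpha ,\tag{28}$$

where the $\Xi_i$ are independent and identically distributed.

To see this, rebuild the wire by joining blocks in pairs, then pairs of pairs, and so on, for both $f$ and $d$. There are three errors.

*Junctions.* There are fewer than $M$ of them, so by (21) their mean absolute sum is at most $CMH^\theta$. At level $i$ there are at most $2^{1-i}M$ junction terms, and these are independent. The standard deviation of the total is therefore at most
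$$\sum_i\big(C2^{-i}MH^\theta\big)^{1/2}\le\big(CMH^\theta\big)^{1/2}.$$
With $\theta=1-\kappa/2$, we have $MH^\theta\le CLH^{1+\kappa/2}$.

*Linearization.* The errors in (19) are independent from block to block. Their mean absolute sum and their variance are at most $CMn^2H^{3/2}\le CLH^{5/4}$. The determinant contributes no main term, because $\Xi^d=0$.

*The last block.* By (18), its first two moments are $O(H^{1/2})$.

This proves (28). Combining (25) and (26), we also have

$$\sum_{i<M}\langle\varphi(H|\Xi_i|)\rangle=\lambda\int_{-\infty}^\infty\varphi(1/|x|)\,dx+O\big((1+\lambda)H^\alpha\big).\tag{29}$$

This applies to products of functions $\ln(1+h^2u^2)$, uniformly in $h\in[0,1]$. The integrals we need are

$$\int\ln\Big(1+\frac{h^2}{x^2}\Big)dx=2\pi h,\qquad\int\ln\Big(1+\frac{h^2}{x^2}\Big)\ln\Big(1+\frac{h'^2}{x^2}\Big)dx=\mathcal C(h,h').$$

For the second, both sides vanish when $h$ or $h'$ does, and both have mixed derivative $4\pi/(h+h')$.

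In the covariance of the sum in (28), the products of block means total $O(\lambda nH)$. The cross terms with $R$ are bounded by the Cauchy–Schwarz inequality. After decreasing $\alpha$, we obtain (4) and (5), which is part (a).

#### II-2A A few zeros: Poisson fluctuations

If $\lambda\to\lambda_0$, then $R\to0$ in probability. Apply (29) to
$$\varphi(u)=\exp\Big[i\sum_m\beta_m\ln(1+h_m^2u^2)\Big]-1 .$$
Each $\langle\varphi(H|\Xi_i|)\rangle$ tends to zero. By independence, the joint characteristic function of the $X(h_mH)$ tends to $\exp\big[\lambda_0\int\varphi(1/|x|)\,dx\big]$. This is the characteristic function of (7), and (b) is proved.

At a single field, the limit law is determined by its mean $\mu=2\pi\lambda_0h$. An integration by parts gives

$$\langle e^{-\beta X}\rangle=\exp\Big[-\mu\,\frac{\Gamma(\beta+\frac12)}{\sqrt\pi\,\Gamma(\beta)}\Big],\qquad\beta>0 .\tag{30}$$

In the limit (7), the conductance of every sample increases with the field, in steps of random position on the scale of $\ln H$.

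#### II-2B Many zeros: Gaussian fluctuations

If $\lambda\to\infty$, then $\operatorname{var}R/\lambda\to0$. By (29), the fourth moments of the independent terms in (28) sum to $O(\lambda)=o(\lambda^2)$. Lyapunov's central limit theorem then gives (c). This completes the proof of the theorem. ∎

The covariance (6) is homogeneous of degree one. The correlation coefficient of $X(H)$ and $X(H')$ therefore depends only on $H'/H$. In this range the pattern has no intrinsic correlation field.

### II-3 The fluctuations versus the mean magnetoconductance

Let $H\to0$ with $\lambda$ bounded below. Since $\mathcal C(1,1)=8\pi\ln2$, the ratio of the variance of $X(H)$ to its mean tends to $4\ln2$. This is the precise meaning of (1).

An experiment on one sample measures a variance over the field. Subtract the mean curve $\langle\ln g\rangle$ from $\ln g$, take the variance over the sweep from $0$ to $H$, and average over samples. Call the result $\operatorname{var}_H$. Because (5) is uniform in $h$ and $h'$,

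$$\frac{\operatorname{var}_H}{\lambda}\to\int_0^1\mathcal C(h,h)\,dh-\int_0^1\!\!\int_0^1\mathcal C(h,h')\,dh\,dh'=4\pi\ln2-\frac{4\pi}3(4\ln2-1).$$

Dividing by $\langle X(H)\rangle/\lambda\to2\pi$ gives

$$\frac{\operatorname{var}_H}{\langle\ln[g(H)/g(0)]\rangle}\ \longrightarrow\ \frac23(1-\ln2)\approx0.205 .\tag{31}$$

These fluctuations are non-ergodic in the sense of [1]. By (16), $\ln g(0)$ differs from $-2\ln\sigma_W$ by a term with bounded second moment. The central limit theorem of [11] then gives $\operatorname{var}\ln g(0)\ge cL$ for large $L$. So the ratio of $\operatorname{var}_H$ to the variance over samples is $O(H)$, even when $\operatorname{var}_H$ itself is large.

By (4), the mean magnetoconductance at a fixed weak field grows in proportion to the coherent length. A value close to 1 is therefore not a universal limit for long hops in a wire.

For the mean of about 1 reported in [1], equation (31) gives about $0.20$, and the reported variance is $0.22$. This agreement is suggestive but is not a test. The experimental hop is short, its field is not asymptotically weak, and the two numbers refer to different fields (2.5 T for the mean, sweeps up to 3.4 T for the variance). It is also not stated whether the mean curve was subtracted. A test would follow the ratio (31) as the range of the sweep is reduced.

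## CONCLUSION

We have obtained the joint law of the weak-field magnetoconductance of a long coherent hop in an Anderson wire. It holds for any fixed cross section, energy and disorder strength, within the class of potential distributions of section I-1. The same law therefore governs the strongly disordered wires usually described by FDP and the weakly disordered ones usually described by RMT. The microscopic details enter only through the density $\nu$ of interference zeros, which cancels in the relations (1), (30) and (31).

We have not computed $\nu$ in closed form, and the range of fields in which the law holds depends on the width and on the disorder. The result does not address fields strong enough to break time reversal symmetry fully, where ergodicity is expected near the Anderson transition [1,8]. It also concerns one hop, and leaves aside the truncation of its fluctuations by the surrounding resistor network [1,15].

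## REFERENCES

[1] F. Ladieu, D. Mailly and M. Sanquer, *Conductance statistics in small insulating GaAs:Si wires at low temperature. II. Experimental study*, cond-mat/9304029 (1993).

[2] V.L. Nguyen, B.Z. Spivak and B.I. Shklovskii, Sov. Phys. JETP **62**, 1021 (1985); JETP Lett. **43**, 44 (1986).

[3] U. Sivan, O. Entin-Wohlman and Y. Imry, Phys. Rev. Lett. **60**, 1566 (1988); Y. Meir and O. Entin-Wohlman, cond-mat/9301011.

[4] E. Medina, M. Kardar, Y. Shapir and X.R. Wang, Phys. Rev. Lett. **64**, 1816 (1990); H.L. Zhao, B.Z. Spivak, M.P. Gelfand and S. Feng, Phys. Rev. B **44**, 10760 (1991).

[5] L.B. Ioffe and B.Z. Spivak, *Giant magnetoresistance in the variable range hopping regime*, arXiv:1305.1895.

[6] E. Medina, E. Roman and R. Rangel, Europhys. Lett. **54**, 647 (2001); R. Rangel and E. Medina, cond-mat/0203380.

[7] J.-L. Pichard, M. Sanquer, K. Slevin and P. Debray, Phys. Rev. Lett. **65**, 1812 (1990).

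[8] S. Feng and J.-L. Pichard, Phys. Rev. Lett. **67**, 753 (1991); Y. Avishai, J.-L. Pichard and K.A. Muttalib, cond-mat/9304028.

[9] A.V. Kolesnikov and K.B. Efetov, cond-mat/9907070; H. Schomerus and C.W.J. Beenakker, cond-mat/9910517; S. Kettemann and R. Mazzarello, cond-mat/0109060.

[10] I.Ya. Goldsheid and G.A. Margulis, Russian Math. Surveys **44**(5), 11 (1989).

[11] Y. Benoist and J.-F. Quint, *Random Walks on Reductive Groups*, Springer (2016), limit laws for the Cartan projection.

[12] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[13] M. Goldstein and W. Schlag, Ann. of Math. **154**, 155 (2001).

[14] N. Hatano and D.R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[15] F. Ladieu and J.-P. Bouchaud, J. Phys. I France **3**, 2311 (1993).
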